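\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\varrho}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[On average shadowing and periodic measures]{On average shadowing and periodic measures for discontinuous interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a map of the interval has $d$ points of discontinuity, then all but at most $2d$ of its ergodic measures are limits of periodic measures. No monotonicity, expansion or transitivity is assumed. For topologically exact maps the same finite set of measures governs average shadowing: an asymptotic average pseudo-orbit is asymptotically shadowed in average whenever its limit measures give no weight to these measures or to the discontinuities. Examples show that exceptions occur, even for exact maps of constant slope, and that their number can grow linearly with $d$.
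\end{abstract}
\maketitle

\section{Introduction}

The specification property allows one to glue pieces of orbits into a single orbit. In its periodic form it implies that periodic measures are dense among invariant measures \cite{Sigmund}. Many natural systems do not have it, and this has led to substitutes in which the tracing error is small only on average: the average shadowing property of Blank \cite{Blank88}, the asymptotic average shadowing property of Gu \cite{Gu}, and the almost specification property \cite{PS,T}. Kulczycki, Kwietniak and Oprocha \cite{KKO} showed that for continuous surjections of compact metric spaces the third of these properties implies the second, and the second implies the first. One would like to know how far beyond specification these notions, and their ergodic consequences, actually reach.

The basic test case is that of interval maps. For continuous maps the answer is due to Blokh \cite{Blokh}: mixing implies specification, and every ergodic measure of an arbitrary continuous interval map is a limit of periodic measures. Discontinuities change the picture. In natural families of piecewise expanding maps specification holds only for a null set of parameters \cite{Buzzi}. The $\beta$-shifts have almost specification \cite{PS}, but the proof depends on their special combinatorics. Blank \cite{Blank22a,Blank22b} obtained average shadowing for those discontinuous maps in which any two orbits can be glued with summable errors.

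For discontinuous maps even the approximation of a single ergodic measure has proved difficult. Hofbauer and Raith \cite{HR} asked whether every ergodic measure of a transitive piecewise monotonic map with positive entropy is a limit of periodic measures. This is known for monotonic mod one transformations \cite{Hof87}, for maps with two monotonic pieces \cite{HR}, and for a class of generalized $(\alpha,\beta)$-transformations \cite{SY}. It appears as a hypothesis in work on large deviations \cite{CY} and irregular sets \cite{NY}. The most general positive result we know is that of Tazume \cite{Tazume}, who treated ergodic measures of positive entropy for all piecewise monotonic maps. This leaves the measures of zero entropy, and a map with a horseshoe has uncountably many of them.

At the opposite extreme are maps without periodic points, for which there are finiteness theorems instead. A minimal interval exchange has finitely many ergodic measures \cite{Katok,Keane75}. Buzzi and Hubert \cite{BH} extended this to piecewise monotonic maps without periodic points, bounding the number of ergodic measures by twice the number of monotonic pieces.

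We show that the approximation of ergodic measures and these finiteness phenomena are instances of a single statement, in which monotonicity plays no role (Theorem~\ref{thm:main}):
\begin{quote}
\emph{If $f\colon[0,1]\to[0,1]$ has $d$ points of discontinuity, then all but at most $2d$ ergodic measures of $f$ are limits of periodic measures.}
\end{quote}
The measures we have to exclude, called \emph{exceptional}, have zero entropy. For $d=0$ this is Blokh's approximation theorem. For piecewise monotonic maps it answers the question of Hofbauer and Raith positively up to finitely many measures. For maps without periodic points it extends the finiteness theorem of Buzzi and Hubert to arbitrary continuous branches.

We then turn to shadowing. If $f$ is topologically exact, then every asymptotic average pseudo-orbit whose limit measures give no weight to the discontinuities or to the exceptional measures is asymptotically shadowed in average (Theorem~\ref{thm:shadowing}). If there are no exceptional measures and no cycles through the discontinuities, then $f$ has both average shadowing properties (Theorem~\ref{thm:asp}). We give a sufficient condition for this that involves only the orbits of the one-sided limits at the discontinuities (Corollary~\ref{cor:criterion}). Section~\ref{sec:examples} shows that the exceptions cannot be removed from either Theorem~\ref{thm:main} or Theorem~\ref{thm:shadowing}, even in the class considered by Hofbauer and Raith, and that the bound $2d$ is optimal up to a factor of two.

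As in the construction of Hofbauer's Markov diagram \cite{Hof86}, we follow a small interval along a typical orbit. We measure its size by the invariant measure rather than by length, so that it can shrink only when it is cut by a discontinuity. If it can be made large in a relatively short additional time, then the orbit can be closed. Otherwise, at every time scale, a typical orbit has a long stretch made of passages that start next to a discontinuity, and we show that different measures need different sides of the discontinuities. Counting ergodic measures by assigning them to branching points is an idea familiar from \cite{Bosh,BH}.

\section{Preliminaries}

Let $\N=\{0,1,\ldots\}$. Throughout the paper $f\colon[0,1]\to[0,1]$ is a map whose set $C$ of discontinuity points is finite, and $d=\#C$. We do not assume that one-sided limits exist at points of $C$.

Unless stated otherwise, measures are Borel probability measures. We metrize the weak$^*$ topology by $\dd(\mu,\nu)=\sup|\int\varphi\,d\mu-\int\varphi\,d\nu|$, where $\varphi$ runs over $1$-Lipschitz functions. The \emph{empirical measure} of $x_0,\ldots,x_{n-1}$ is $\frac1n\sum_{t<n}\delta_{x_t}$. Its distance from that of $y_0,\ldots,y_{n-1}$ is at most $\frac1n\sum_{t<n}|x_t-y_t|$. The \emph{limit measures} of an infinite sequence are the accumulation points of the empirical measures of its initial segments. A sequence is \emph{generic} for $\nu$ if $\nu$ is its only limit measure, and a point is generic if its orbit is. A \emph{periodic measure} is the invariant measure on a periodic orbit. An ergodic measure is either periodic or nonatomic, and in the latter case almost every orbit avoids $C$.

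The shadowing notions of \cite{KKO} make sense without continuity.

\begin{defn}
A sequence $\{x_t\}_{t\in\N}$ is a \emph{$\delta$-average-pseudo-orbit} if there is $N$ such that $\frac1n\sum_{t=k}^{k+n-1}|f(x_t)-x_{t+1}|<\delta$ for all $n\ge N$ and $k\ge0$. It is \emph{$\eps$-shadowed in average} by $z$ if $\limsup_n\frac1n\sum_{t<n}|f^t(z)-x_t|<\eps$. The map $f$ has the \emph{average shadowing property} if for each $\eps>0$ and all sufficiently small $\delta>0$, every $\delta$-average-pseudo-orbit is $\eps$-shadowed in average by some point.
\end{defn}

\begin{defn}
A sequence $\{x_t\}_{t\in\N}$ is an \emph{asymptotic average pseudo-orbit} if $\frac1n\sum_{t<n}|f(x_t)-x_{t+1}|\to0$. It is \emph{asymptotically shadowed in average} by $z$ if $\frac1n\sum_{t<n}|f^t(z)-x_t|\to0$. If such a point $z$ exists for every asymptotic average pseudo-orbit, then $f$ has the \emph{asymptotic average shadowing property}.
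\end{defn}

\begin{lem}\label{lem:generic}
For every invariant measure $\nu$ and every $\delta>0$ there is a sequence generic for $\nu$ which is both a $\delta$-average-pseudo-orbit and an asymptotic average pseudo-orbit.
\end{lem}
\begin{proof}
For the integers $k>2/\delta$ choose points $y_k$ independently with distribution $\nu$, and concatenate the blocks $y_k,f(y_k),\ldots,f^{k-1}(y_k)$. The result is a pseudo-orbit of both kinds. The sums of a continuous function $\varphi$ over these blocks are independent, with means $k\int\varphi\,d\nu$ and variances $O(k^2)$. By Kolmogorov's strong law the sequence is almost surely generic for $\nu$.
\end{proof}

An \emph{interval} is a nonempty connected subset of $[0,1]$. A \emph{neighborhood} is always a relatively open interval.

\begin{defn}
A \emph{chain} of length $n$ is a sequence of intervals $J_0,\ldots,J_n$ such that $J_t\cap C=\emptyset$ and $f(J_t)\supset J_{t+1}$ for $t<n$. It leads \emph{from $J$ to $K$} if $J_0\subset J$ and $J_n=K$. In that case $K$ is a \emph{descendant} of $J$ of \emph{age} $n$. A chain of length $n\ge1$ \emph{$\eps$-follows} a sequence $\{x_t\}$ if
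\[
\frac1n\sum_{t<n}\sup_{y\in J_t}|y-x_t|<\eps,
\]
and it $\eps$-follows a point if it $\eps$-follows its orbit.
\end{defn}

A chain from $J$ to $K$ and a chain from $K$ to $K'$ can be concatenated, after dropping the last term of the first one.

The only \emph{piece} of $J$ of age $0$ is $J$ itself. The pieces of age $n+1$ are the images of the components of $P\setminus C$, where $P$ is a piece of age $n$. There are finitely many pieces of each age. They are descendants of $J$, and every descendant lies in a piece of the same age. The union of the pieces of age $n$ differs from $f^n(J)$ by a finite set.

We call $J$ \emph{free} if $f^t(J)\cap C=\emptyset$ for all $t\ge0$. The empty set is also considered free.

\begin{lem}\label{lem:chains}
\begin{enumerate}
\item\label{ch:1} If $J_0,\ldots,J_n$ is a chain and $J_n$ is compact, then there are compact intervals $K_t\subset J_t$ with $f(K_t)=K_{t+1}$ and $K_n=J_n$. If in addition $n\ge1$ and $J_0\subset J_n$, then there is a point $y=f^n(y)$ with $f^t(y)\in J_t$ for $t\le n$.
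\item\label{ch:2} If $m$ is a finite invariant measure and $J$ is an interval disjoint from $C$, then $m(J)\le m(f(J))$.
\item\label{ch:3} If $\mu$ is nonatomic and ergodic and $J$ has a descendant of positive $\mu$-measure, then $\mu$-almost every point is interior to a piece of $J$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $f$ is continuous on $J_t$ for $t<n$, part \eqref{ch:1} is the usual consequence of the intermediate value theorem. Part \eqref{ch:2} holds because $J\subset f^{-1}(f(J))$. For \eqref{ch:3}, the union $Y$ of all pieces has positive measure and $f(Y\setminus C)\subset Y$, so $\mu(Y)=1$. The endpoints of the pieces form a countable set.
\end{proof}

\begin{defn}
Let the orbit of $x$ avoid $C$ and let $J$ be a neighborhood of $x$. The \emph{tube} of $(x,J)$ is the sequence of intervals $D_t=D_t(x,J)$ defined by $D_0=J$ and $D_{t+1}=f(D_t^*)$, where $D_t^*$ is the component of $D_t\setminus C$ containing $f^t(x)$. A time $t$ is a \emph{cut} if $D_t\cap C\neq\emptyset$.
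\end{defn}

Note that $D_0^*,\ldots,D_{n-1}^*,D_n$ is a chain, that shrinking $J$ shrinks the tube, and that the tube has a cut unless $J$ is free.

Finally, let $\mu$ be nonatomic with distribution function $F$. Denote by $\omega_\delta(y)$ the length of the interval $\{z:|F(z)-F(y)|\le\delta\}$. An interval of $\mu$-measure at most $\delta$ which contains $y$ has length at most $\omega_\delta(y)$. We have $F^{-1}(F(y))=\{y\}$ outside countably many $\mu$-null intervals, so
\begin{equation}\label{eq:omega}
\lim_{\delta\to0}\int\omega_\delta\,d\mu=0.
\end{equation}

\section{Confined measures}

In this section we isolate the only way in which the approximation by periodic measures can fail.

\begin{defn}\label{def:confined}
A nonatomic ergodic measure $\mu$ is \emph{confined} if there is $\gamma>0$ with the following property. For every $\delta>0$, $\mu$-almost every $x$ has a neighborhood $J$ such that for all $n\ge0$,
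\begin{equation}\label{eq:confined}
\mu(K)\le\delta\quad\text{for every descendant $K$ of $D_n(x,J)$ of age at most $\gamma n$.}
\end{equation}
A confined measure is \emph{exceptional} if it vanishes on every free interval.
\end{defn}

Given an interval $H$ and $\eps>0$, let $E(H,\eps)$ be the set of points $x$ such that, for every neighborhood $J$ of $x$, there are arbitrarily long chains from $J$ to $H$ which $\eps$-follow $x$. This is a Borel set. Indeed, it suffices to use neighborhoods with rational endpoints, and for fixed $J$ and $n$ the existence of such a chain of length $n$ is an open condition on $(x,f(x),\ldots,f^{n-1}(x))$.

\begin{lem}\label{lem:escape}
Let $\mu$ be nonatomic, ergodic and not confined. Then for every $\eps>0$ there is a compact interval $H$ with $\mu(H)>0$ and $\mu(E(H,\eps))>0$.
\end{lem}
\begin{proof}
Put $\gamma=\eps/3$. For some $\delta>0$, the set $Y$ of points which have no neighborhood as in Definition~\ref{def:confined} is not null. Decreasing $\delta$ enlarges $Y$, so by \eqref{eq:omega} we may assume that $\int\omega_\delta\,d\mu<\eps/3$. Divide $[0,1]$ into finitely many compact intervals with measures in $(0,\delta/3)$. Every interval of measure greater than $\delta$ contains one of them.

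Take $x\in Y$ whose orbit avoids $C$ and satisfies the ergodic theorem for $\omega_\delta$. For a neighborhood $J$ of $x$ let $n=n(J)$ be the least integer for which \eqref{eq:confined} fails. Every iterate of $f$ is continuous at $x$ and $\mu$ is nonatomic, so $n(J)\to\infty$ as $J$ shrinks to $x$.

Extend the chain $D_0^*,\ldots,D_{n-1}^*,D_n$ by a chain of length at most $\gamma n$ from $D_n$ to some interval $H$ of our finite family. For $t<n$ we have $\mu(D_t)\le\delta$ and $f^t(x)\in D_t$. Hence the extended chain follows $x$ with average error at most
\[
\frac1n\sum_{t<n}\omega_\delta(f^t(x))+\gamma,
\]
which is less than $\eps$ when $J$ is small. Some $H$ occurs for arbitrarily small $J$, and then $x\in E(H,\eps)$. Thus finitely many sets $E(H,\eps)$ cover almost all of $Y$, and one of them has positive measure.
\end{proof}

\begin{thm}\label{thm:closing}
Every ergodic measure which is not exceptional is a limit of periodic measures.
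\end{thm}
\begin{proof}
We may assume that the measure $\mu$ is nonatomic.

\emph{Case 1: $\mu$ is not confined.} Take $\eps>0$ and let $H$ be given by Lemma~\ref{lem:escape}. By Lemma~\ref{lem:chains}\eqref{ch:3} there is a generic point $x\in E(H,\eps)$ with a neighborhood $J$ which is a descendant of $H$. Concatenate a fixed chain from $H$ to $J$ with a long chain from $J$ to $H$ which $\eps$-follows $x$. Lemma~\ref{lem:chains}\eqref{ch:1} gives a periodic orbit running through the resulting chain. If the second chain is long enough, then the measure on this orbit is within $2\eps$ of $\mu$.

\emph{Case 2: $\mu$ is confined and some free interval has positive measure.} Fix $\delta>0$. Choose a generic point $x$ which lies in the interior of that interval and in the support of $\mu$, satisfies the ergodic theorem for $\omega_\delta$, and has a neighborhood $J$ as in Definition~\ref{def:confined}. After shrinking, $J$ is free. Then $\mu(f^t(J))\le\delta$ for all $t$. If $y\in J$ is periodic, then $|f^t(y)-f^t(x)|\le\omega_\delta(f^t(x))$, so the measure on the orbit of $y$ is within $\int\omega_\delta\,d\mu$ of $\mu$. By \eqref{eq:omega} it remains to find such a point.

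We use the argument of Coven and Hedlund \cite{CH}. Suppose that $J$ contains no periodic point. Each $f^k$ is continuous on $J$, so $f^k-\mathrm{id}$ has constant sign there for $k\ge1$. The interval $J$ contains two disjoint subintervals of positive measure. By ergodicity there are $y,z\in J$ and $k,l\ge1$ with $y<f^k(y)\in J$ and $z>f^l(z)\in J$. If $f^{jk}>\mathrm{id}$ on $J$, then
\[
f^{(j+1)k}(y)=f^{jk}(f^k(y))>f^k(y)>y.
\]
By induction $f^{jk}>\mathrm{id}$ on $J$ for all $j\ge1$. In the same way $f^{jl}<\mathrm{id}$ on $J$ for all $j\ge1$. These statements contradict each other for $f^{kl}$.
\end{proof}

\begin{lem}\label{lem:entropy}
Every confined measure $\mu$ has zero entropy.
\end{lem}
\begin{proof}
Let $Z\supset C\cup\{0,1\}$ be a finite set with $z$ elements, and let $\xi$ be the partition (mod $\mu$) into the components of $[0,1]\setminus Z$. Fix $\delta>0$. There are an interval $J$ with rational endpoints and a set $A\subset J$ of positive measure such that $\mu(D_t(x,J))\le\delta$ for all $x\in A$ and all $t$.

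The interval $D_t(x,J)$ is determined by the first $t$ symbols of the $\xi$-name of $x$. If it misses $Z$, then it determines the next symbol as well. If it meets $Z$ and $x\in A$, then $f^t(x)$ lies in a fixed set of measure at most $2z\delta$. After shrinking $A$, the ergodic theorem shows that for large $n$ this happens for at most $3z\delta n$ times $t<n$. So the points of $A$ have at most $z^{3z\delta n}$ names of length $n$. The Shannon--McMillan--Breiman theorem gives $h_\mu(f,\xi)\le3z\delta\log z$. Letting $\delta\to0$ and then refining $\xi$, we get $h_\mu(f)=0$.
\end{proof}

\section{Counting exceptional measures}

We now prove that there are at most $2d$ exceptional measures. If $d=0$, then $[0,1]$ is free and there are none, so assume that $d\ge1$.

\subsection{Sides and classes}

A \emph{side} is a pair $(c,+)$ or $(c,-)$ with $c\in C$. An interval $U$ disjoint from $C$ is \emph{attached} to $(c,+)$ if $\inf U=c$, and to $(c,-)$ if $\sup U=c$. The intervals attached to a given side are linearly ordered by inclusion. If an interval $P$ meets $C$, then every component of $P\setminus C$ is attached to some side.

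Fix a finite set of exceptional measures. Write $\mu\leadsto\nu$ if every interval of positive $\mu$-measure has a descendant of positive $\nu$-measure. This relation is reflexive and transitive, so our set splits into \emph{classes} of measures related in both directions.

For a class $\cC$ put $m=\sum_{\mu\in\cC}\mu$. Let $G_v$ be the union of all $m$-null intervals attached to the side $v$. It is either empty or the largest such interval. Let $V'(\cC)$ be the set of sides $v$ such that every interval of positive $m$-measure has a descendant of positive $m$-measure attached to $v$. Finally, put
\[
V(\cC)=\{v\in V'(\cC):G_v\text{ is free}\}.
\]

\begin{lem}\label{lem:disjoint}
The sets $V(\cC)$ of distinct classes are disjoint.
\end{lem}
\begin{proof}
Let $v\in V(\cC)\cap V(\tilde\cC)$, and write $\tilde m$, $\tilde G_v$ for the objects associated with $\tilde\cC$. Exceptional measures vanish on free intervals, so $\tilde m(G_v)=0$ and $G_v\subset\tilde G_v$. By symmetry $G_v=\tilde G_v$. Thus an interval attached to $v$ has positive $m$-measure exactly when it has positive $\tilde m$-measure. Since $v\in V'(\cC)\cap V'(\tilde\cC)$, every interval of positive $m$-measure has a descendant of positive $\tilde m$-measure, and conversely. Hence $\cC=\tilde\cC$.
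\end{proof}

\subsection{One side for each measure}

\begin{lem}\label{lem:count}
For every class $\cC$ we have $\#\cC\le\#V(\cC)$.
\end{lem}
\begin{proof}
Let $\cC=\{\mu_1,\ldots,\mu_r\}$.

\emph{Step 1: constants.} Fix an integer $q>9r+8d$ and put $\eta=1/q$. Choose $L_*\ge1$ such that every $G_v$ which is not free satisfies $f^t(G_v)\cap C\neq\emptyset$ for some $t\le L_*$.

The measures $\mu_i$ are mutually singular. Hence there are pairwise disjoint sets $A_1,\ldots,A_r$ with $\mu_i(A_i)>1-\eta$, where $A_i$ is a finite union of compact intervals of positive $\mu_i$-measure. Remove from both ends of each component of $A_i$ a subinterval of positive $\mu_i$-measure, small enough to keep $\mu_i(A_i)>1-\eta$. An interval meeting two of the new sets contains one of the removed subintervals. We can therefore choose $\delta>0$ such that $2d\delta<\eta/L_*$ and
\begin{equation}\label{eq:separate}
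\text{no interval of $m$-measure at most $\delta$ meets two of the sets $A_i$.}
\end{equation}
Let $B$ be the union of all intervals of $m$-measure at most $\delta$ which are attached to some side. Then $m(B)\le2d\delta<\eta/L_*$.

\emph{Step 2: typical points.} We claim that there are $\gamma\in(0,1)$, points $x_i$ and neighborhoods $J_i$ of $x_i$ such that:
\begin{enumerate}[(a)]
\item\label{p:a} $\mu_i(J_i)>0$, the orbit of $x_i$ avoids $C$ and all the sets $G_v$, and it visits $A_i$ and $B$ with frequencies $\mu_i(A_i)$ and $\mu_i(B)$;
\item\label{p:b} if a descendant of $J_i$ of positive $m$-measure is attached to $v$, then $v\in V'(\cC)$;
\item\label{p:c} for all large $n$, every descendant of $D_n(x_i,J_i)$ of age at most $\gamma n$ has $m$-measure at most $\delta$.
\end{enumerate}
We check that each condition holds for $\mu_i$-almost every $x_i$ and all sufficiently small $J_i$. For (\ref{p:a}) this is clear.

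For each $v\notin V'(\cC)$ take an interval $K_v$ of positive $m$-measure which has no descendant of positive $m$-measure attached to $v$. As $\cC$ is a class, $K_v$ has a descendant of positive $\mu_i$-measure. By Lemma~\ref{lem:chains}\eqref{ch:3} we can arrange that $J_i$ is a descendant of every $K_v$. This gives (\ref{p:b}).

For (\ref{p:c}), take finitely many intervals of positive $m$-measure such that every interval of $m$-measure greater than $\delta$ contains one of them. Each of them has a descendant of positive $\mu_i$-measure. So there are $M$ and $\delta'>0$ such that, for each $i$, every interval of $m$-measure greater than $\delta$ has a descendant of age at most $M$ and of $\mu_i$-measure greater than $\delta'$. Choose $\gamma\in(0,1)$ such that all $\mu_i$ are confined with the constant $2\gamma$, and apply Definition~\ref{def:confined} with $\delta'$. Then (\ref{p:c}) holds as soon as $\gamma n\ge M$.

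\emph{Step 3: intervals attached to the sides.} Let $n$ be large and put $R=\lfloor\gamma n\rfloor$. Since $\mu_i$ is exceptional, $J_i$ is not free, so the tube of $(x_i,J_i)$ has a cut before time $n$. Let $s_i<n$ be the last such cut, and put
\[
W_i=D^*_{s_i}(x_i,J_i),\qquad y_i=f^{s_i}(x_i)\in W_i.
\]
The interval $W_i$ is attached to a side. For $a\le n-s_i$ its only piece of age $a$ is $f^a(W_i)$, and $m(f^a(W_i))\le m(D_n(x_i,J_i))$ by Lemma~\ref{lem:chains}\eqref{ch:2}. Its later pieces are pieces of $D_n(x_i,J_i)$ of smaller age. So by (\ref{p:c}),
\begin{equation}\label{eq:thin}
\text{all pieces of $W_1,\ldots,W_r$ of age at most $R$ have $m$-measure at most $\delta$.}
\end{equation}

For $j\ge0$ consider the finitely many components of the sets $P\setminus C$, where $P$ is a piece of age at most $j$ of one of $W_1,\ldots,W_r$. Let $U_v(j)$ be the largest of them attached to $v$, or the empty set if there is none. Put
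\[
\tau_v(j)=\inf\{t\ge1:f^t(U_v(j))\cap C\neq\emptyset\}\in\{1,2,\ldots,\infty\}.
\]
The sets $U_v(j)$ increase with $j$, so $\tau_v$ is nonincreasing. If $U_v(j)\neq\emptyset$ and $1\le t\le\tau_v(j)$, then $f^t(U_v(j))$ is a piece of age at most $j+t$ of one of the $W_i$.

\emph{Step 4: a time scale.} Given $L$, call a side $v$ \emph{long} if $\tau_v(2L)\ge L$, and \emph{short} if $\tau_v(L)\le\eta L$. No side is both. Consider the values
\[
L_k=q^k\lfloor R/(3q^{2d})\rfloor,\qquad k=0,\ldots,2d.
\]
If $v$ is not short for $L_k$, then it is long for every $L_{k'}$ with $k'<k$, because
\[
\tau_v(2L_{k'})\ge\tau_v(L_k)>L_k/q\ge L_{k'}.
\]
Thus each side is neither long nor short for at most one $k$. There are $2d$ sides, so we can fix $L=L_k$ for which every side is long or short.

We have $3L\le R$, and $L/n$ is bounded away from zero as $n\to\infty$. Since $s_i<n$, it follows from (\ref{p:a}) that for large $n$ we have $L>L_*$ and
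\begin{equation}\label{eq:freq}
\#\{u<2L:f^u(y_i)\notin A_i\}<2\eta L,\qquad
\#\{u<L:f^u(y_i)\in B\}<\eta L/L_*.
\end{equation}
Fix such an $n$. We say that a time $u$ is a \emph{miss} for $i$ if $f^u(y_i)\notin A_i$. Write $\theta_v(u)=\tau_v(L+u)$ for $0\le u<L$. Then $\theta_v\ge L$ for long sides and $\theta_v\le\eta L$ for short sides.

\emph{Step 5: passages.} For each $i$ we cover $[0,L)$ by consecutive time intervals, called the \emph{passages} of $y_i$. Suppose that we have reached a time $u<L$ and a side $v$ with $f^u(y_i)\in U_v(L+u)$. For $u=0$ such a side exists because $y_i\in W_i$. The next passage is $[u,u')$, where $u'=u+\theta_v(u)$, and we call $v$ its side. If $u'<L$, then $f^{u'}(y_i)$ lies in a piece of age at most $L+u'$ which meets $C$. Hence $f^{u'}(y_i)\in U_{v'}(L+u')$ for some $v'$, and we continue.

Passages have three properties.
\begin{enumerate}[(i)]
\item\label{s:1} If a passage of $y_i$ starts at $u$, then $f^u(y_i)\in B$.
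\item\label{s:2} The side of a passage of length greater than $L_*$ belongs to $V(\cC)$.
\item\label{s:3} Let $i\neq k$. Suppose that passages of $y_i$ and $y_k$ have the same side $v$, start at $u$ and $w$, and both have length at least $\ell$, where $\ell\le L$. Then for every $0\le a<\ell$, either $u+a$ is a miss for $i$ or $w+a$ is a miss for $k$.
\end{enumerate}
Property (\ref{s:1}) follows from \eqref{eq:thin}. For (\ref{s:2}), the interval $U_v(L+u)$ contains $f^u(y_i)\notin G_v$, so it has positive $m$-measure and contains $G_v$. Then $v\in V'(\cC)$ by (\ref{p:b}), and $G_v$ is free by the choice of $L_*$. For (\ref{s:3}), assume that $u\le w$. Both $f^u(y_i)$ and $f^w(y_k)$ lie in $U_v(L+w)$. The set $f^a(U_v(L+w))$ is an interval contained in a piece of age less than $3L\le R$. Now apply \eqref{eq:thin} and \eqref{eq:separate}.

\emph{Step 6: the assignment.} We assign distinct elements of $V(\cC)$ to the indices $1,\ldots,r$.

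If some passage of $y_i$ has a long side, assign that side to $i$. It lies in $V(\cC)$ by (\ref{s:2}). If two indices received the same side, then by (\ref{s:3}) they would have at least $L$ misses in $[0,2L)$ between them. By \eqref{eq:freq} they have fewer than $4\eta L<L$.

Let $I$ be the set of the remaining indices. For $i\in I$ all passages have short sides, so they lie in $[0,2L)$. Call such a passage \emph{good} if its length exceeds $L_*$ and fewer than a quarter of its times are misses. By \eqref{eq:freq} and (\ref{s:1}), the passages of $y_i$ which are not good have total length less than $8\eta L+\eta L=9\eta L$.

Call $u\in[0,L)$ \emph{unstable} for a short side $v$ if there is $w\le u$ with
\[
u<w+\theta_v(w)\quad\text{and}\quad\theta_v(u)<\theta_v(w)/2.
\]
In that case let $2^k\le\theta_v(w)<2^{k+1}$, and let $u_k$ be the first time at which $\theta_v<2^k$. Then $w<u_k\le u$, and so $u\in[u_k,u_k+2^{k+1})$. Summing over all $k$ with $2^k\le\eta L$, we see that fewer than $4\eta L$ times are unstable for $v$.

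Since $(9r+8d)\eta<1$, there is a time $u\in[0,L)$ which is unstable for no short side and lies in a good passage of $y_i$ for every $i\in I$. Assign to $i\in I$ the side of this passage. It belongs to $V(\cC)$ by (\ref{s:2}), and it differs from all sides assigned earlier because it is short.

Suppose that two of these passages have the same side $v$, and let $\ell\le\ell'$ be their lengths. Both lengths lie between $\theta_v(u)$ and $2\theta_v(u)$, so $\ell'\le2\ell$. By (\ref{s:3}) the two passages contain at least $\ell$ misses between them. As they are good, they contain fewer than $(\ell+\ell')/4<\ell$. This contradiction shows that the assignment is injective.
\end{proof}

\subsection{Approximation by periodic measures}

\begin{thm}\label{thm:main}
Let $f\colon[0,1]\to[0,1]$ have $d<\infty$ points of discontinuity. Then $f$ has at most $2d$ exceptional measures. They are nonatomic and have zero entropy. Every other ergodic measure of $f$ is a weak$^*$ limit of periodic measures.
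\end{thm}
\begin{proof}
There are $2d$ sides, so by Lemmas~\ref{lem:disjoint} and~\ref{lem:count} every finite set of exceptional measures has at most $2d$ elements. The other assertions are Lemma~\ref{lem:entropy} and Theorem~\ref{thm:closing}.
\end{proof}

The next statement extends the approximation theorem of \cite{Tazume} and the finiteness theorem of \cite{BH} for maps without periodic points to branches which need not be monotonic.

\begin{cor}
Every ergodic measure of $f$ with positive entropy is a limit of periodic measures. If $f$ has only finitely many periodic orbits, then it has at most $2d$ nonatomic ergodic measures.
\end{cor}

\section{Average shadowing}

We say that $f$ is \emph{exact} if for every nondegenerate interval $J$ some set $f^n(J)$ is cofinite in $[0,1]$. Then $f([0,1])$ is cofinite, so the pieces of $J$ of age $n$ cover a cofinite set for \emph{all} large $n$.

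An invariant measure $\nu$ is \emph{admissible} if $\nu(C)=0$ and $\nu$ is singular with respect to every exceptional measure. Since the exceptional measures are finite in number, almost every ergodic component of an admissible measure is admissible.

\subsection{Loops}

A \emph{hub} is a nondegenerate compact interval which is a descendant of every nondegenerate interval. Once a hub $H_0$ is fixed, a \emph{loop} is a chain of positive length from $H_0$ to $H_0$.

\begin{lem}\label{lem:loops}
Let $f$ be exact and let $\nu$ be admissible. Then $f$ has a hub. For any choice of the hub $H_0$ and any $\eps>0$, $\nu$-almost every point is $\eps$-followed by a loop.
\end{lem}
\begin{proof}
By the ergodic decomposition we may assume that $\nu$ is ergodic. Let $\eps<1$.

Suppose first that $\nu$ is nonatomic. If it were confined, then some free interval would have positive measure, because $\nu$ is not exceptional. By \eqref{eq:confined} there would be a nondegenerate interval $J$ with $\nu(f^t(J))\le1/2$ for all $t$, contrary to exactness. So Lemma~\ref{lem:escape} gives $H$ with $\nu(H)>0$ and $\nu(E(H,\eps/2))>0$. Every nondegenerate interval has a piece whose interior meets the uncountable set $E(H,\eps/2)$. Hence $H$ is a hub.

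Now let $H_0$ be any hub. For almost every $x$ and all large $k$, the point $f^k(x)$ is interior to a piece of $H_0$ of age $k$. By ergodicity we can choose such a $k$ with $f^k(x)\in E(H,\eps/2)$. Concatenate a chain of length $k$ from $H_0$ to a neighborhood $J$ of $f^k(x)$, a chain from $J$ to $H$ which $\eps/2$-follows $f^k(x)$, and a fixed chain from $H$ to $H_0$. If the middle chain is long enough, then this loop $\eps$-follows $x$.

Suppose next that $\nu$ is carried by an orbit of period $p$, which avoids $C$, and let $x$ be a point of this orbit. Choose $\rho>0$ such that for $N=[x-\rho,x+\rho]\cap[0,1]$ the sets $f^t(N)$, $0\le t\le p$, are intervals of length less than $\eps/2$ disjoint from $C$. Given a nondegenerate interval $K_0\subset N$ containing $x$, put $K_{j+1}=f^p(K_j)\cap N$. Inserting the intermediate images, we obtain for each $j\ge1$ a chain of length $jp$ from $K_0$ to $K_j$ which $\eps/2$-follows $x$.

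By exactness all $K_j$ are nondegenerate, and $f^p(K_j)\subset N$ cannot hold for all large $j$. Hence infinitely many $K_j$ contain the same one of the intervals $[x-\rho,x]$ and $[x,x+\rho]$. Let $K_0$ shrink to $x$ from one fixed side. One of these two intervals is then a descendant of all such $K_0$. Every nondegenerate interval has a piece containing some such $K_0$, so we have found a hub.

Finally, if $H_0$ is any hub, choose $K_0$ inside a piece of $H_0$ whose age is a large multiple of $p$. Concatenating three chains as before gives a loop which $\eps$-follows $x$.
\end{proof}

\subsection{Shadowing of pseudo-orbits}

Let $\Gamma$ be the closure of the graph of $f$. A \emph{$\Gamma$-path} is a finite or infinite sequence $\{w_t\}$ with $(w_t,w_{t+1})\in\Gamma$. Let $\Omega=[0,1]^\N$, with the shift $\sigma$. Denote by $M_\Gamma$ the compact convex set of $\sigma$-invariant measures $\hat\nu$ with $\int\dist((w_0,w_1),\Gamma)\,d\hat\nu=0$. The \emph{marginal} of $\hat\nu$ is the distribution of $w_0$. If the marginal $\nu$ of $\hat\nu\in M_\Gamma$ vanishes on $C$, then $\hat\nu$ is carried by true orbits, and so $\nu$ is $f$-invariant.

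Given a hub, let $O(\eps,\ell)$ be the open set of sequences in $\Omega$ which are $\eps$-followed by a loop of length at most $\ell$.

\begin{lem}\label{lem:uniform}
Let $f$ be exact and let $\mathcal K\subset M_\Gamma$ be a nonempty compact set of measures with admissible marginals. Fix a hub. Then for every $\eps>0$ there is $\ell$ such that $\hat\nu(O(\eps,\ell))>1-\eps$ for all $\hat\nu\in\mathcal K$.
\end{lem}
\begin{proof}
The sets $\{\hat\nu:\hat\nu(O(\eps,\ell))>1-\eps\}$ are open and increase with $\ell$. By Lemma~\ref{lem:loops} they cover $\mathcal K$.
\end{proof}

\begin{thm}\label{thm:shadowing}
Let $f$ be exact. Every asymptotic average pseudo-orbit all of whose limit measures vanish on $C$ and are singular with respect to the (at most $2d$) exceptional measures is asymptotically shadowed in average by some point.
\end{thm}
\begin{proof}
Let $\xi=\{x_t\}\in\Omega$ be the pseudo-orbit, and let $\mathcal K$ be the set of limit measures of its $\sigma$-orbit. Then $\mathcal K\subset M_\Gamma$. The marginals of its elements are limit measures of $\xi$, so they are admissible. By Lemma~\ref{lem:loops} we can fix a hub and one loop, of length $b$, which we call the \emph{waiting loop}.

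For $k\ge1$ let $\ell_k$ be given by Lemma~\ref{lem:uniform} for $\eps=1/k$. We may assume that $b\le\ell_1\le\ell_2\le\cdots$. Put $N_0=0$ and choose $N_k\ge k\max\{\ell_k,N_{k-1}\}$ such that
\[
\#\{t<N:\sigma^t(\xi)\notin O(1/k,\ell_k)\}<N/k\qquad\text{for all }N\ge N_k.
\]
Call $t$ \emph{good} if $N_k\le t<N_{k+1}$ and $\sigma^t(\xi)\in O(1/k,\ell_k)$ for some $k\ge1$. If $k\ge2$ and $N_k\le N<N_{k+1}$, then the number of times $t<N$ which are not good is at most
\[
N_{k-1}+\frac{N_k}{k-1}+\frac Nk\le\frac{3N}{k-1}.
\]
So these times have density zero.

We concatenate loops into an infinite chain $J_0,J_1,\ldots$ as follows. Suppose that the loops chosen so far have total length $t$. If $t$ is good and $N_k\le t<N_{k+1}$, append a loop of length at most $\ell_k$ which $1/k$-follows $\sigma^t(\xi)$. Otherwise append the waiting loop. The waiting loops occupy a set of times of density zero. The other loops have average errors tending to zero, and a loop starting at time $t$ has length $o(t)$. Therefore
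\begin{equation}\label{eq:follow}
\lim_{N\to\infty}\frac1N\sum_{t<N}\sup_{y\in J_t}|y-x_t|=0.
\end{equation}
By Lemma~\ref{lem:chains}\eqref{ch:1}, applied to each loop, we may assume that all $J_t$ are compact. The sets $\{z:f^t(z)\in J_t\text{ for }t\le N\}$ are then nonempty, compact and decreasing. By \eqref{eq:follow}, any point of their intersection asymptotically shadows $\xi$ in average.
\end{proof}

\begin{cor}\label{cor:nonergodic}
If $f$ is exact, then every admissible measure, ergodic or not, has a generic point and is a limit of periodic measures.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:shadowing} to the sequence given by Lemma~\ref{lem:generic}. The shadowing point is generic. Any finite number of initial loops in the proof form a loop, which carries a periodic orbit by Lemma~\ref{lem:chains}\eqref{ch:1}. By \eqref{eq:follow}, the corresponding periodic measures converge to the given measure.
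\end{proof}

\begin{thm}\label{thm:asp}
Let $f$ be exact. Assume that $f$ has no exceptional measures and that no $\Gamma$-path passes twice through the same point of $C$. Then $f$ has the average shadowing property and the asymptotic average shadowing property.
\end{thm}
\begin{proof}
By Poincar\'e recurrence, the marginal of every $\hat\nu\in M_\Gamma$ vanishes on $C$, so it is admissible. Theorem~\ref{thm:shadowing} therefore applies to every asymptotic average pseudo-orbit.

Fix a hub, a waiting loop of length $b$, and $\eps>0$. Let $\ell$ be given by Lemma~\ref{lem:uniform} for $\mathcal K=M_\Gamma$. By compactness there is $\delta>0$ such that $\hat\nu(O(\eps,\ell))>1-\eps$ for every $\sigma$-invariant $\hat\nu$ with $\int\dist((w_0,w_1),\Gamma)\,d\hat\nu\le\delta$. If $\xi$ is a $\delta$-average-pseudo-orbit, then all limit measures of its $\sigma$-orbit are of this kind. So the times $t$ with $\sigma^t(\xi)\notin O(\eps,\ell)$ have upper density at most $\eps$. Concatenating loops as in the proof of Theorem~\ref{thm:shadowing}, now with fixed $\eps$ and $\ell$, gives a point which $(b+2)\eps$-shadows $\xi$ in average. As $b$ does not depend on $\eps$, the proof is complete.
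\end{proof}

\subsection{Locating the exceptional measures}

Let $\Lambda$ be the compact set of all limits of empirical measures of finite $\Gamma$-paths which start in $C$ and whose lengths tend to infinity. The next lemma does not require exactness.

\begin{lem}\label{lem:locate}
Every exceptional measure $\mu$ belongs to $\Lambda$.
\end{lem}
\begin{proof}
Fix $\delta>0$. Take a $\mu$-typical point $x$ and a neighborhood $J$ with $\mu(D_t(x,J))\le\delta$ for all $t$. We have $\mu(J)>0$, and the orbit of $x$ avoids all $\mu$-null intervals attached to sides. So neither $J$ nor any $D_s^*$ with $s$ a cut is free. Hence there are infinitely many cuts. At a cut the orbit visits a fixed set of measure at most $2d\delta$, so the cuts have upper density at most $2d\delta$.

Let $s<s'$ be consecutive cuts. Take points of $D_s^*$ converging to an endpoint in $C$, and pass to a limit of their orbits. We obtain a $\Gamma$-path $w_0,\ldots,w_{s'-s-1}$ starting in $C$, with $w_t$ in the closure of $D_{s+t}$. Thus, up to an average error of at most $\int\omega_\delta\,d\mu$, the orbit of $x$ is a concatenation of $\Gamma$-paths starting in $C$. Those shorter than $\delta^{-1/2}$ occupy a set of times of upper density at most $2d\delta^{1/2}$. Letting $\delta\to0$, we see that $\mu$ lies in the closed convex hull of $\Lambda$.

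Every element of this hull is the marginal of a measure in $M_\Gamma$. If $\mu$ is the midpoint of two such elements, then both vanish on $C$. They are therefore $f$-invariant, and equal to $\mu$ by ergodicity. So $\mu$ is an extreme point of the hull, and Milman's converse to the Krein--Milman theorem gives $\mu\in\Lambda$.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $f$ be exact and have one-sided limits. Assume that the orbits of the points $f(c)$, $f(c-)$, $f(c+)$, $c\in C$, avoid $C$, and that none of them has a limit measure which is nonatomic, ergodic and of zero entropy. Then $f$ has the average and asymptotic average shadowing properties, and its periodic measures are dense among all its invariant measures.
\end{cor}
\begin{proof}
A $\Gamma$-path starting in $C$ continues along one of these orbits. So it never returns to $C$, and $\Lambda$ consists of their limit measures. By Lemmas~\ref{lem:entropy} and~\ref{lem:locate} there are no exceptional measures. Now apply Theorem~\ref{thm:asp} and Corollary~\ref{cor:nonergodic}.
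\end{proof}

The condition on limit measures holds, for example, when each of these orbits is eventually periodic or generic for a measure of positive entropy. No bound on the speed of their recurrence to $C$ is needed.

\section{Examples}\label{sec:examples}

The first example shows that the bound in Theorem~\ref{thm:main} cannot be lowered below $d$.

\begin{exmp}\label{ex:rotations}
On each of $d$ disjoint compact intervals let $f$ be an irrational rotation, written as an exchange of two subintervals, and extend $f$ continuously to the rest of $[0,1]$. Then $f$ has $d$ discontinuities. No periodic orbit meets these intervals, so none of the $d$ normalized Lebesgue measures on them is a limit of periodic measures.
\end{exmp}

Exactness and uniform expansion do not remove the exceptions. The following construction is a blow-up of Denjoy type. A similar blow-up turns interval exchanges into piecewise contractions in \cite{Pires}.

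\begin{exmp}\label{ex:blowup}
Fix $g\ge2$. There is a minimal exchange $S\colon[0,1)\to[0,1)$ of $2g$ intervals with $g$ distinct ergodic measures $\nu_1,\ldots,\nu_g$; see \cite{Keane77} for $g=2$ and \cite{Fick,Yoccoz} in general. Choose a point $y$ whose full orbit avoids the endpoints of the exchanged intervals and whose backward orbit $y_n=S^{-n}(y)$, $n\ge0$, is generic for $\nu_1$. In particular, this backward orbit is dense. Put
\[
h(s)=\sum_{n:\,y_n<s}2^{-n-1},\qquad Q_n=[h(y_n),h(y_n)+2^{-n-1}).
\]
The function $h\colon[0,1]\to[0,1]$ is strictly increasing. The intervals $Q_n$ are disjoint and have total length $1$.

Let $f_g$ map $Q_0$ onto $[0,1)$ with slope $2$. After an additional cut at $y$, the map $S$ translates each of $2g+1$ intervals $[a,b)$ onto an interval $[a',b')$. Since $y_{n+1}\in[a,b)$ exactly when $y_n\in[a',b')$, the interval $[h(a'),h(b'))$ is twice as long as the interval $[h(a),h(b))\setminus Q_0$. Let $f_g$ map the latter onto the former with slope $2$. Define $f_g(1)$ by continuity.

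The map $f_g$ has at most $2g+1$ discontinuities, and it sends $[0,1)\setminus Q_0$ bijectively onto $[0,1)$. The same comparison of lengths, applied to subintervals, gives $f_g(Q_n)=Q_{n-1}$ for $n\ge1$ and $f_g(h(s))=h(S(s))$ for $s\neq y$. Hence $\mu_i=h_*\nu_i$, $i=1,\ldots,g$, are distinct ergodic measures of $f_g$. The nondecreasing map $\pi$ with $\pi\circ h=\mathrm{id}$ satisfies $\pi\circ f_g=S\circ\pi$ on $[0,1)\setminus Q_0$.
\end{exmp}

\begin{thm}\label{thm:example}
The map $f_g$ is exact, and none of $\mu_2,\ldots,\mu_g$ is a limit of periodic measures. Moreover, $f_g$ has neither the average shadowing property nor the asymptotic average shadowing property.
\end{thm}
\begin{proof}
Write $f=f_g$. The iterate $f^{n+1}$ maps $Q_n$ affinely onto $[0,1)$, and the intervals $Q_n$ cover almost all of $[0,1]$. By induction, for every $k$ almost all of $[0,1]$ is covered by intervals of length at most $2^{-k}$, each of which some iterate of $f$ maps affinely onto $[0,1)$. Every nondegenerate interval contains one of them, so $f$ is exact.

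Fix $i\ge2$ and a continuous function $\varphi$ with $\int\varphi\,d\mu_1<0<\int\varphi\,d\mu_i$. A point $z\in Q_n$ passes through $Q_n,Q_{n-1},\ldots,Q_0$. The lengths of the $Q_n$ tend to zero and $h$ is continuous $\nu_1$-almost everywhere, so
\[
\frac1{n+1}\sum_{t=0}^n\varphi(f^t(z))\longrightarrow\int\varphi\,d\mu_1<0
\]
as $n\to\infty$, uniformly in $z\in Q_n$. Hence the sums $\sum_{t=0}^n\varphi(f^t(z))$, for all $n\ge0$ and $z\in Q_n$, have a common upper bound $M\ge0$.

The measure $\mu_i$ vanishes on the closure of $Q_0$. So there is a continuous $\chi\ge0$, equal to $1$ on $Q_0$, such that $\psi=\varphi-M\chi$ satisfies $\int\psi\,d\mu_i>0$. A point of $[0,1)$ whose first visit to $Q_0$ takes place at time $n$ lies in $Q_n$. Cutting an orbit after each visit to $Q_0$, we obtain
\begin{equation}\label{eq:negative}
\sum_{t=0}^n\psi(f^t(z))\le0\qquad\text{whenever }z\in[0,1)\text{ and }f^n(z)\in Q_0.
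\end{equation}
Since $S$ is minimal, $f(1)<1$, so all periodic orbits of $f$ lie in $[0,1)$. Each of them visits $Q_0$, because otherwise $\pi$ would map it to a periodic orbit of $S$. By \eqref{eq:negative}, the integral of $\psi$ against every periodic measure is nonpositive. Thus $\mu_i$ is not a limit of periodic measures.

Let $p$ be the fixed point of $f$ in the interior of $Q_0$. Choose $\alpha\in(0,1)$ such that $\nu=(1-\alpha)\mu_i+\alpha\delta_p$ satisfies $\int\psi\,d\nu>0$. There is $\eps>0$ such that every measure within $\eps$ of $\nu$ gives $\psi$ a positive integral and gives the interior of $Q_0$ positive mass. Suppose that $z$ $\eps$-shadows in average a sequence generic for $\nu$. Then the orbit of $z$ visits $Q_0$ infinitely often, and the sums of $\psi$ along it tend to $+\infty$. This contradicts \eqref{eq:negative}. By Lemma~\ref{lem:generic}, both shadowing properties fail.
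\end{proof}

\section{Open problems}

By Theorem~\ref{thm:main} and Example~\ref{ex:rotations}, the largest possible number of ergodic measures which are not limits of periodic measures lies between $d$ and $2d$. We have not determined it.

\begin{que}
Is this number equal to $d$? Is it equal to $d-1$ for exact maps with $d\ge1$?
\end{que}

A positive answer to the second question would extend the theorem of \cite{HR} to all exact maps with one discontinuity.

Theorem~\ref{thm:shadowing} shows that the exceptional measures are the only possible obstructions to shadowing away from $C$. It does not say that each of them actually is one.

\begin{que}
Which exact maps with exceptional measures have the average shadowing property? Is it equivalent to the asymptotic average shadowing property in this class?
\end{que}

Our loops have no uniform bound on the number of mistakes, so they do not give almost specification.

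\begin{que}
Does almost every map in a transversal family of exact piecewise expanding maps have a coding with the almost specification property?
\end{que}

\begin{thebibliography}{99}
\bibitem{Blank88} M. L. Blank, \emph{Metric properties of $\eps$-trajectories of dynamical systems with stochastic behaviour}, Ergodic Theory Dynam. Systems 8 (1988), 365--378.
\bibitem{Blank22a} M. Blank, \emph{Average shadowing and gluing property}, arXiv:2202.13407.
\bibitem{Blank22b} M. Blank, \emph{Average shadowing revisited}, arXiv:2205.10769.
\bibitem{Blokh} A. M. Blokh, \emph{The ``spectral'' decomposition for one-dimensional maps}, Dynamics Reported 4, Springer, 1995, 1--59.
\bibitem{Bosh} M. Boshernitzan, \emph{A unique ergodicity of minimal symbolic flows with linear block growth}, J. Analyse Math. 44 (1984/85), 77--96.
\bibitem{Buzzi} J. Buzzi, \emph{Specification on the interval}, Trans. Amer. Math. Soc. 349 (1997), 2737--2754.
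\bibitem{BH} J. Buzzi and P. Hubert, \emph{Piecewise monotone maps without periodic points: rigidity, measures and complexity}, Ergodic Theory Dynam. Systems 24 (2004), 383--405.
\bibitem{CY} Y. M. Chung and K. Yamamoto, \emph{Large deviation principle for piecewise monotonic maps with density of periodic measures}, Ergodic Theory Dynam. Systems 43 (2023), 861--872.
\bibitem{CH} E. M. Coven and G. A. Hedlund, \emph{$\overline P=\overline R$ for maps of the interval}, Proc. Amer. Math. Soc. 79 (1980), 316--318.
\bibitem{Fick} J. Fickenscher, \emph{Self-inverses, Lagrangian permutations and minimal interval exchange transformations with many ergodic measures}, Commun. Contemp. Math. 16 (2014), 1350019.
\bibitem{Gu} R. Gu, \emph{The asymptotic average shadowing property and transitivity}, Nonlinear Anal. 67 (2007), 1680--1689.
\bibitem{Hof86} F. Hofbauer, \emph{Piecewise invertible dynamical systems}, Probab. Theory Related Fields 72 (1986), 359--386.
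\bibitem{Hof87} F. Hofbauer, \emph{Generic properties of invariant measures for simple piecewise monotonic transformations}, Israel J. Math. 59 (1987), 64--80.
\bibitem{HR} F. Hofbauer and P. Raith, \emph{Density of periodic orbit measures for transformations on the interval with two monotonic pieces}, Fund. Math. 157 (1998), 221--234.
\bibitem{Katok} A. B. Katok, \emph{Invariant measures of flows on orientable surfaces}, Dokl. Akad. Nauk SSSR 211 (1973), 775--778.
\bibitem{Keane75} M. Keane, \emph{Interval exchange transformations}, Math. Z. 141 (1975), 25--31.
\bibitem{Keane77} M. Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. 26 (1977), 188--196.
\bibitem{KKO} M. Kulczycki, D. Kwietniak and P. Oprocha, \emph{On almost specification and average shadowing properties}, Fund. Math. 224 (2014), 241--278.
\bibitem{NY} Y. Nakano and K. Yamamoto, \emph{Irregular sets for piecewise monotonic maps}, arXiv:1912.12081.
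\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{On the topological entropy of saturated sets}, Ergodic Theory Dynam. Systems 27 (2007), 929--956.
\bibitem{Pires} B. Pires, \emph{Symbolic dynamics of piecewise contractions}, Nonlinearity 32 (2019), 4871--4889.
\bibitem{SY} M. Shinoda and K. Yamamoto, \emph{Density of periodic measures and large deviation principle for generalized $(\alpha,\beta)$-transformations}, arXiv:2206.09601.
\bibitem{Sigmund} K. Sigmund, \emph{On dynamical systems with the specification property}, Trans. Amer. Math. Soc. 190 (1974), 285--299.
\bibitem{Tazume} R. Tazume, \emph{Density of periodic measures for piecewise monotonic maps}, arXiv:2311.03856.
\bibitem{T} D. J. Thompson, \emph{Irregular sets, the $\beta$-transformation and the almost specification property}, Trans. Amer. Math. Soc. 364 (2012), 5395--5414.
\bibitem{Yoccoz} J.-C. Yoccoz, \emph{Interval exchange maps and translation surfaces}, in: Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. 10, Amer. Math. Soc., 2010, 1--69.
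\end{thebibliography}

\end{document}
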